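\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{The Price of Anarchy of Metered Resource Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study systems of queues in which capacity is divided among jobs in proportion to weights. Users choose the weights, and also decide how much traffic to send and where. A job of weight $\beta$ is charged $\beta^\alpha$ per unit of time in the system. For exponential job sizes and $0<\alpha<1$, we prove that every Nash equilibrium achieves at least the fraction $\sin(\pi\alpha)/(\pi\alpha)$ of the optimal welfare, and that this constant is exact. The guarantee holds at every load, for any number of servers, and for arbitrary delay-averse utilities. For delay cost, the price of anarchy is $1+\Theta(\alpha/(1-\alpha))$. No constant guarantee of either kind holds if $\alpha\ge1$, or if the charge is paid once on arrival. For $\alpha$-fair bandwidth sharing networks with general job sizes, we obtain a load-independent guarantee whose dependence on route length is optimal up to a logarithm.
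\end{abstract}

\section{Introduction}

A simple way to sell a congested resource is to let users buy weights and to share the resource in proportion to them. The operator then needs no information about demand. For a fixed set of users, Kelly \cite{kelly} showed that this is efficient under price taking, and Johari and Tsitsiklis \cite{jt} showed that strategic users lose at most a quarter of the welfare. In computing and communication services, however, jobs arrive at random, queue, and leave, and their owners care about delay. Does proportional sharing have a comparable guarantee there?

The corresponding queueing discipline is {\em discriminatory processor sharing} (DPS). Haviv and van der Wal \cite{hvdw} found the equilibrium when identical users buy DPS weights. Wu, Bui, and Johari \cite{wbj} considered heterogeneous users who pay a fee $\beta^\alpha$ for weight $\beta$. Since processing times are defined only implicitly, they replaced the Nash equilibrium by a heavy traffic approximation. They bounded its price of anarchy in terms of the users' costs and arrival rates, and left endogenous arrivals and heterogeneous service rates open.

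In this paper we determine the efficiency of exact equilibria. The answer depends on {\em when} the charge is levied. A new job is slowed by the weights of all jobs present. With a one-time fee, patient users can keep a large stock of weight in the system while paying little. If the charge is instead {\em metered}, so that it accrues for as long as the weight is held, then revenue measures this stock. We show that for $\alpha<1$ this is enough to guarantee a constant fraction of the optimum.

Several other lines of work are related. An unpriced queue can dissipate all welfare \cite{eh}, and selfish routing with M/M/1 delays has an unbounded price of anarchy \cite{rough}. Efficiency can be restored by tolls computed from the demand \cite{mw}, or by auctioning strict priority, as shown by Hassin \cite{hassin} and by Af\`eche and Mendelson \cite{am}. Under strict priority a job's delay depends only on its rank, which makes the equilibrium explicit. Under DPS it depends on the whole distribution of weights. Static mechanisms that allocate in proportion to a power of the bid are studied in \cite{mmn}. Recently, Caragiannis, Fotakis, and Skoulakis \cite{cfs} found the exact price of anarchy of a static uniform-price family that approaches full efficiency. We know of no earlier constant guarantee for proportional sharing in a queue with heterogeneous users. We borrow from the analysis of auctions the idea of charging the cost of deviations to equilibrium revenue \cite{st,hht}, and from selfish routing the variational argument of \cite{rough}.

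We make three contributions.

{\em (1) The exact efficiency of metered sharing.} With endogenous arrivals and routing, the worst-case ratio of equilibrium welfare to optimal welfare is exactly $\sin(\pi\alpha)/(\pi\alpha)$ for $\alpha<1$. It is zero for $\alpha\ge1$, which includes Kelly's linear charge.

{\em (2) Processing cost and the role of metering.} The price of anarchy for delay cost is finite precisely when $\alpha<1$, and tends to one as $\alpha\to0$. With the one-time fees of \cite{wbj}, its worst case has order $1/(1-\rho)$ at load $\rho$, for every $\alpha$.

{\em (3) Bandwidth sharing and general job sizes.} When a job needs up to $L$ links simultaneously and sizes have bounded mean residual life, the worst-case loss of welfare is a factor between $L$ and $O(L\log L)$, whatever the load and the size of the network.

Section~\ref{sec:model} defines the game. Section~\ref{sec:eff} contains the efficiency results, Section~\ref{sec:bw} treats bandwidth sharing, and Section~\ref{sec:dis} discusses limitations. All proofs are given in the Appendix.

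\section{Metered Resource Sharing Game}\label{sec:model}

There are finitely many servers, each of unit capacity. Jobs reach server $j$ in a Poisson stream and have independent exponential sizes with mean $1/\mu_j$. Each job carries a weight $\beta>0$, fixed on arrival without observing the queues. A server divides its capacity among its jobs in proportion to their weights. Given $\alpha>0$, a job pays $\beta^\alpha$ per unit time until it leaves. We call this {\em metered} billing, and assume it unless stated otherwise. Under {\em up-front} billing the job pays $\beta^\alpha$ once.

The {\em load measure} $\nu_j$ is the arrival rate at server $j$, resolved by weight and divided by $\mu_j$. Its total mass is the load $\rho_j$. If $\rho_j<1$, we write $V_j(\beta)/\mu_j$ for the mean processing time, from arrival to departure, of a job of weight $\beta$ that arrives in steady state.

\subsection{Nash Equilibrium}

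Users $\omega$ are individually negligible and form a finite measure space. A strategy specifies finite measures $s_j$ on $(0,\infty)$, where $s_j(d\beta)$ is the rate at which the user sends jobs of weight $\beta$ to server $j$. Her rates, mean processing times, and payment per unit time are
\[
\lambda_j=\int ds_j,\qquad t_j=\frac1{\lambda_j\mu_j}\int V_j\,ds_j,\qquad
\sum_j\frac1{\mu_j}\int\beta^\alpha V_j(\beta)\,s_j(d\beta).
\]
Her payoff is her utility $U_\omega(\boldsymbol\lambda,\boldsymbol t)$ minus her payment. We assume only that $U$ is measurable, is nonincreasing in $\boldsymbol t$, and ignores $t_j$ when $\lambda_j=0$. The value $-\infty$ may be used to express constraints. Participation is {\em voluntary} if $U_\omega=0$ at $\boldsymbol\lambda=0$. This covers elastic demand, choice among sets of servers, and sensitivity to the largest $t_j$, as in the network model of \cite{wbj}.

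\begin{definition}
A {\bf Nash equilibrium} is a measurable strategy profile with all $\rho_j<1$, in which almost every user maximizes her payoff given the functions $V_j$.
\end{definition}

{\em Linear games} are an important special case. Each class has an arrival rate, a cost $c>0$ per unit of processing time, and a finite menu of options. An option is a set $r$ of servers with a fixed cost $d_r\ge0$. An arriving user picks an option, sends one job to each of its servers, and chooses the weights. She minimizes $d_r+c\sum_{j\in r}t_j$ plus her expected payment. The empty option, if available, is balking. We then call $d_\emptyset$ the {\em value} of service and measure utility relative to balking. Members of a class may act differently. A linear game is {\em finite} if it has finitely many classes. With one server, no balking, and up-front billing, this is the job level game of \cite{wbj} in mixed strategies.

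Our benchmark is a planner who knows all utilities. An {\em allocation} assigns Poisson rates to the users and selects any scheduling policy that yields a steady state with finite mean processing times. The policy may preempt and may use identities and the entire history, but it cannot see residual sizes. We will use one standard property of such policies \cite{cm}: at any server,
\begin{equation}\label{eq:cons}
\text{a Poisson substream of load $q$ has on average at least $\frac{q}{1-q}$ jobs present.}
\end{equation}
Indeed, its jobs depart at rate at most $\mu_j$, so their number dominates an M/M/1 queue. Equality holds when the substream has preemptive priority.

\subsection{Characterizing Processing Times}

Fix a server and drop its index. Let $u_b(\beta)=b/(b+\beta)$, and define
\[
f(\beta)=1+\int u_b(\beta)V(b)\,\nu(db),\qquad g(\beta)=1-\int u_b(\beta)\,\nu(db).
\]
We use the same formulas for complex arguments.

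\begin{theorem}\label{thm:V}
The function $V$ is the unique bounded solution of $Vg=f$. If $\rho>0$, it decreases strictly from $V(0+)=(1-\rho)^{-2}$ to $1$. Moreover,
\begin{equation}\label{eq:poisson}
V(\beta)=\frac1\pi\int_{-\infty}^{\infty}\frac{\beta}{\beta^2+y^2}\,\frac{dy}{|g(iy)|^2},
\end{equation}
and for all $\beta>0$,
\begin{equation}\label{eq:chain}
1\le(\beta V)'\le g^{-2}\le V\le f^2.
\end{equation}
\end{theorem}

For finitely many weights, the equation $Vg=f$ is known \cite{fmi,wbj}, and our derivation of \eqref{eq:poisson} is related to the transform method of \cite{fmi}. The inequalities \eqref{eq:chain} let us analyze equilibria without computing them.

\subsection{Existence of Equilibria}

\begin{theorem}\label{thm:exist}
Consider a finite linear game in which either every class can balk, or every choice of options leaves all loads below one. For every $\alpha>0$ and under either billing rule, a Nash equilibrium exists.
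\end{theorem}

These equilibria may be mixed, and we do not assert uniqueness. The guarantees below apply to all of them.

\section{Efficiency}\label{sec:eff}

\subsection{Welfare}

The {\em welfare} $\W$ of an equilibrium is the integral of $U_\omega$ over users. It equals total payoff plus the revenue $\R$. Let $\W^{opt}$ be the supremum of welfare over allocations. The following is our main result.

\begin{theorem}\label{thm:main}
Suppose participation is voluntary. If $0<\alpha<1$, every Nash equilibrium satisfies
\[
\W\ \ge\ \frac{\sin\pi\alpha}{\pi\alpha}\,\W^{opt}.
\]
The constant cannot be increased, even for linear games with one server. If $\alpha\ge1$, the infimum of $\W/\W^{opt}$ over equilibria of such games is zero.
\end{theorem}

Thus a square-root charge guarantees a fraction $2/\pi$ of the optimum, and a fourth-root charge guarantees more than $90\%$. The loss is at most $\pi^2\alpha^2/6$. Its disappearance as $\alpha\to0$ is consistent with the efficiency of strict priority auctions \cite{hassin}.

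The proof asks what it would cost the users, each deviating alone, to buy the service that the planner would give them. By \eqref{eq:chain}, the delay at weight $\beta$ is controlled by $f(\beta)-1$. This is the mean of $\sum_i b_i/(b_i+\beta)$, where the $b_i$ are the weights of the jobs present. Revenue is the mean of $\sum_i b_i^\alpha$ over the same jobs. The two are linked by
\begin{equation}\label{eq:euler}
\int_0^\infty\frac{b}{b+\beta}\,d(\beta^\alpha)=\Gamma b^\alpha,\qquad
\Gamma=\begin{cases}\pi\alpha/\sin\pi\alpha,&\alpha<1,\\ \infty,&\alpha\ge1.\end{cases}
\end{equation}
We show that the deviations cost at most $\Gamma\R$ in total.

\subsection{Processing Cost}

When jobs must be served, it is natural to compare costs. In a finite linear game, let $\C$ be the total of fixed costs and delay costs per unit time, excluding payments. Let $\C^{opt}$ be its infimum over allocations. The {\em price of anarchy} $\mathrm{PoA}(\alpha)$ is the supremum of $\C/\C^{opt}$ over all finite linear games, with or without balking, and all their equilibria.

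\begin{theorem}\label{thm:cost}
For $0<\alpha<1$,
\[
\frac1{1-\alpha}\ \le\ \mathrm{PoA}(\alpha)\ \le\ \frac{(1+\alpha)(1+8\alpha)}{1-\alpha}.
\]
For $\alpha\ge1$, $\mathrm{PoA}(\alpha)=\infty$.
\end{theorem}

The planner here optimizes admission, routing, and scheduling jointly. A single tariff with small $\alpha$, chosen without knowledge of demand, comes within a factor $1+O(\alpha)$ of this optimum at every load.

\subsection{Up-Front Fees}

Neither guarantee survives without metering.

\begin{theorem}\label{thm:upfront}
Consider finite linear games with one server, up-front billing, and any fixed $\alpha>0$.
\begin{enumerate}
\item[(i)] With balking, the infimum of $\W/\W^{opt}$ over games and equilibria is zero, even with two classes.
\item[(ii)] Without balking, every equilibrium has $\C/\C^{opt}\le1/(1-\rho)$. There is a constant $a_\alpha>0$ such that, for each $K$, some $K$-class game with $\rho=1-2^{-K}$ has $\C/\C^{opt}\ge a_\alpha/(1-\rho)$ in every equilibrium.
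\end{enumerate}
\end{theorem}

Part (ii) gives the worst-case order of the price of anarchy for the exact game of \cite{wbj}. Unpriced processor sharing is also within a factor $1/(1-\rho)$ of optimal, so in the worst case up-front fees gain only a constant factor.

\section{Bandwidth Sharing and General Job Sizes}\label{sec:bw}

We now let a job occupy several resources at once, as in the flow level model of \cite{mr,bm}. There are finitely many links of unit capacity, and finitely many {\em kinds} of jobs, arriving in independent Poisson streams. Each kind has a nonempty route of at most $L$ links and a size distribution. Sizes are independent and, in a suitable unit, satisfy
\begin{equation}\label{eq:mrl}
\bE[S]\ge1,\qquad \bE[S-a\mid S>a]\le D\quad\text{whenever $a\ge0$ and $\Pr(S>a)>0$.}
\end{equation}
For example, exponential or deterministic sizes with means in $[1,D]$ are allowed.

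Job $i$ pays $w_i=\beta_i^\alpha$ per unit time. Its service rate $y_i$ is given by the weighted $\alpha$-fair allocation \cite{mowal}, which maximizes $\sum_iw_iy_i^{1-\alpha}/(1-\alpha)$ subject to the link capacities. On a single link this is DPS. Strategies, utilities, and allocations are defined as before, with kinds in place of servers. An equilibrium is required to have a steady state, meaning that the network returns to the empty state in finite mean time.

\begin{theorem}\label{thm:bw}
If participation is voluntary and $0<\alpha<1$, every Nash equilibrium satisfies
\[
\W\ \ge\ \frac{1-\alpha}{60\,D^2L\ln(3L)}\,\W^{opt}.
\]
For every $L$, some game with $D=1$ has an equilibrium with $0<\W\le\W^{opt}/L$.
\end{theorem}

We have not optimized the numerical constant. For $L=1$ the theorem gives a load-independent guarantee for DPS with heterogeneous, nonexponential job sizes.

\section{Discussion and Conclusions}\label{sec:dis}

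Proportional sharing has a constant efficiency guarantee in a queue, provided that the power charge is both metered and strictly concave. We close with the limits of our results.

{\em Information.} Users do not observe the queues, and the planner's admission and routing decisions are likewise independent of the state. We make no claim against a planner who routes dynamically, or about users who revise their weights during service.

{\em Tandem networks.} Theorems~\ref{thm:main} and~\ref{thm:cost} require Poisson input at each server. This holds when the jobs of an option are submitted in parallel. For a job that visits DPS servers in sequence it is only an approximation.

{\em Bandwidth sharing.} We have not proved that equilibria always exist in the model of Section~\ref{sec:bw}. The logarithmic gap in Theorem~\ref{thm:bw} and the correct dependence on $D$ also remain open.

\appendix[Proofs of Theorems]

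All single-server examples have $\mu=1$. We abbreviate $u_b(\beta)$ to $u$.

\subsection{Proof of Theorem~\ref{thm:V}}

Rescale time so that $\mu=1$. A tagged job leaves by the time the server empties, so $V\le(1+\frac\rho{1-\rho})/(1-\rho)=(1-\rho)^{-2}$.

Its processing time is its own size plus the service given to other jobs during its stay. Suppose it has weight $\beta$ and meets a job of weight $b$, their residual sizes at that moment being $R$ and $R'$. The other job receives $\min\{R',Rb/\beta\}$ before the tagged job leaves. By memorylessness this has conditional mean $u_b(\beta)$. The jobs found on arrival have mean measure $V(b)\nu(db)$, by Little's law and because Poisson arrivals see time averages. Those arriving during the stay have mean measure $V(\beta)\nu(db)$. Hence
\begin{equation}\label{eq:fmi}
V(\beta)=1+\int u_b(\beta)\,[V(b)+V(\beta)]\,\nu(db),
\end{equation}
which is $Vg=f$. The monotonicity and the limits follow, since $\int V\,d\nu=\rho/(1-\rho)$.

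The difference $h$ of two bounded solutions satisfies $|h(\beta)|g(\beta)\le\int u_b(\beta)|h(b)|\,\nu(db)$. Integrate against $\nu(d\beta)$ and use $\int u_b(\beta)\,\nu(d\beta)=g(b)-(1-\rho)$. This gives $\int|h|\,d\nu=0$, and then $h=0$ everywhere.

Next, mark each job of weight $b$ independently with probability $u_b(\beta)$. The marked jobs have load $1-g(\beta)$ and mean number $f(\beta)-1$. By \eqref{eq:cons}, $fg\ge1$. Since $V=f/g$, we obtain $g^{-2}\le V\le f^2$.

For \eqref{eq:poisson}, let $M(da,db)=[V(a)+V(b)]\,\nu(da)\nu(db)$. Expanding the products and substituting \eqref{eq:fmi} for $V-1$ gives, for imaginary $z$,
\[
f(z)g(-z)+f(-z)g(z)-2=\iint\left[\frac{b\,u_a(z)+a\,u_b(-z)}{a+b}-u_a(z)u_b(-z)\right]dM.
\]
The bracket vanishes identically, so $\mathrm{Re}\,(f/g)(iy)=|g(iy)|^{-2}$. Also,
\[
g(z)=1-\rho+\int\frac z{z+b}\,\nu(db)
\]
satisfies $1-\rho\le|g(z)|\le1$ for $\mathrm{Re}\,z\ge0$. Thus $f/g$ is bounded and continuous on this half-plane and analytic inside it. The Poisson integral formula yields \eqref{eq:poisson}.

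Differentiating, we find $(\beta V)'=\|1/g\|^2$, where
\[
\|\phi\|^2=\frac1\pi\int_{-\infty}^\infty\frac{2\beta y^2}{(\beta^2+y^2)^2}\,|\phi(iy)|^2\,dy.
\]
As $\|1\|=1$ and $|g|\le1$, we have $(\beta V)'\ge1$. The displayed form of $g$ makes it a complete Bernstein function, and the reciprocal of a nonzero complete Bernstein function is a Stieltjes function \cite[Theorem 7.3]{ssv}. Since $g(0)>0$, this means that
\[
\frac1{g(z)}=a+\int_{(0,\infty)}\frac{\sigma(dt)}{z+t}
\]
for some $a\ge0$ and some positive measure $\sigma$. The Poisson integral of $1/(t^2+y^2)$ is $1/(t(\beta+t))$. Multiplying by $\beta$ and differentiating shows that $\|1/(z+t)\|=1/(\beta+t)$. Minkowski's inequality now gives $\|1/g\|\le1/g(\beta)$, which completes \eqref{eq:chain}.

For later use we record the elasticity $e=-\beta V'/V$:
\begin{equation}\label{eq:e}
e=\frac1f\int u(1-u)V\,d\nu+\frac1g\int u(1-u)\,d\nu,\qquad 1\le(1-e)V\le g^{-2}.
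\end{equation}

\subsection{Proof of Theorem~\ref{thm:exist}}

We first note a continuity property. Suppose load measures $\nu_n$ on $(0,B]$ have masses at most $\bar\rho<1$ and converge weakly on $[0,B]$ to $\nu$. Then $V_n\to V$ locally uniformly on $(0,\infty)$, where $V$ corresponds to the restriction of $\nu$ to $(0,B]$. Indeed, $|\beta V_n'|\le V_n\le(1-\bar\rho)^{-2}$, so every subsequence has a locally uniformly convergent subsequence. Along it, $u_b(\beta)V_n(b)$, extended by zero at $b=0$, converges uniformly in $b\in[0,B]$. The limit therefore solves \eqref{eq:fmi}, and uniqueness identifies it.

If no choice of options overloads a server, let $\bar\rho<1$ bound all possible loads. Otherwise choose $\bar\rho<1$ so that $c/(\mu_j(1-\bar\rho))>d_\emptyset$ for every class and server. Whenever a load exceeds $\bar\rho$, compute $V_j$ after scaling $\nu_j$ down to mass $\bar\rho$. Then $1\le V_j\le(1-\bar\rho)^{-2}$ always, so there is a $B>1$ such that every weight above $B$ is worse than weight $1$.

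Restrict weights to $[1/n,B]$. Action sets are now compact, and costs are jointly continuous in the action and in the classes' action distributions. The Kakutani--Fan--Glicksberg theorem gives distributions supported on best responses. No scaling occurs at this fixed point: otherwise the average of $V_j$ would be $1/(1-\bar\rho)$, and some users of server $j$ would prefer to balk.

Pass to a subsequence along which the action distributions converge weakly, with weights in $[0,B]$. Fix a server, and let $\rho$ and $q$ be the limiting masses of $[0,B]$ and $(0,B]$. Comparison with a fixed weight $\delta$ shows that, for large $n$, every weight $b$ in use satisfies $V_n(b)\le V_n(\delta)+O(\delta^\alpha)$, uniformly in $n$. Letting $n\to\infty$ and then $\delta\to0$, we see that $V_n\le(1-q)^{-2}+o(1)$ on the weights in use. Consequently,
\[
\frac\rho{1-\rho}=\lim_n\int V_n\,d\nu_n\le\frac q{1-q}+\frac{\rho-q}{(1-q)^2}.
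\]
Strict convexity of $x/(1-x)$ forces $\rho=q$. Thus no mass reaches weight zero, and by the continuity property the best response inequalities pass to the limit.

\subsection{Proof of Theorem~\ref{thm:main}}

{\em Step 1: the price of a given delay.} Let $\alpha<1$, and fix an equilibrium. Payoffs are nonnegative, so $\W\ge\R$, and we may assume $\W<\infty$. Fix a server $j$, whose revenue is $\R_j=\int b^\alpha V(b)\,\nu(db)$. For $\tau>1$ define
\[
\Pi(\tau)=\inf\big\{\bE[\beta^\alpha V(\beta)]:\ \bE[V(\beta)]\le\tau\big\},
\]
where the infimum is over random weights $\beta$ taking finitely many values. This is the payment per unit of load needed for a mean processing time of at most $\tau/\mu$. The function $\Pi$ is finite, convex, and nonincreasing, and it vanishes for large $\tau$.

If $f(\beta)-1\le n$, then $V(\beta)\le(1+n)^2$ by \eqref{eq:chain}, and so $\Pi((1+n)^2)\le(1+n)^2\beta^\alpha$. Substitute $n=q/(1-q)$, and use the monotonicity of $f$ and then \eqref{eq:euler}:
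\begin{align}
\int_0^1\Pi\big((1-q)^{-2}\big)\,dq&=\int_0^\infty\frac{\Pi((1+n)^2)}{(1+n)^2}\,dn
\le\int_0^\infty\inf\{\beta^\alpha:f(\beta)-1\le n\}\,dn\nonumber\\
&=\int_0^\infty(f(\beta)-1)\,d(\beta^\alpha)=\Gamma\R_j.\label{eq:cover}
\end{align}

{\em Step 2: the price of an allocation.} Fix any allocation $(\boldsymbol\lambda^*,\boldsymbol t^*)$. Let $\ell(A)$ be the load that it assigns at server $j$ to a set $A$ of users, and put $\tau(\omega)=\mu_jt_j^*(\omega)$. By Little's law and \eqref{eq:cons},
\[
\int_A\tau\,d\ell\ge\frac{\ell(A)}{1-\ell(A)}.
\]
In particular, $\tau>1$ holds $\ell$-almost everywhere. For $a>1$, take $A=\{\tau<a\}$ and $x=\ell(A)$. Then
\[
\int(a-\tau)_+\,d\ell\le ax-\frac x{1-x}=\int_0^x\big(a-(1-q)^{-2}\big)\,dq\le\int_0^1\big(a-(1-q)^{-2}\big)_+\,dq.
\]
By convexity, $\Pi(\tau)=\int_{(1,\infty)}(a-\tau)_+\,\Pi''(da)$, where $\Pi''$ is a positive measure. Integrating the last inequality against $\Pi''$ and applying \eqref{eq:cover} gives
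\begin{equation}\label{eq:replicate}
\int\Pi(\tau)\,d\ell\le\Gamma\R_j.
\end{equation}

{\em Step 3: deviations.} Each user can send at the rates $\boldsymbol\lambda^*$ and buy processing times no larger than $\boldsymbol t^*$. Her equilibrium payoff is therefore at least
\[
U_\omega(\boldsymbol\lambda^*,\boldsymbol t^*)-\sum_j\frac{\lambda_j^*}{\mu_j}\,\Pi_j(\mu_jt_j^*).
\]
Integrate over users, apply \eqref{eq:replicate}, and take the supremum over allocations. We get $\W-\R\ge\W^{opt}-\Gamma\R$. Since $\Gamma\ge1$ and $\R\le\W$, it follows that $\W^{opt}\le\Gamma\W$.

{\em Step 4: a family of equilibria.} Now let $\alpha>0$ be arbitrary. Put $\gamma=\alpha/2$ and $\nu(db)=\eta\gamma b^{\gamma-1}db$ on $(0,1]$, where $\eta$ is small. Write $\partial=\beta\,d/d\beta$. The estimates below are uniform in $\beta>0$. The function
\[
H(\beta)=\int u(1-u)\,d\nu=\eta\gamma\beta^\gamma\int_0^{1/\beta}\frac{s^\gamma\,ds}{(1+s)^2}
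\]
satisfies $0<H\le\eta$ and $\partial H\le\gamma H$. Each of $f$, $g$, $V$ equals $1+O(\eta)$, both $\partial f$ and $\partial g$ are $O(\eta)$, and $|\partial(u(1-u))|\le u(1-u)$. Thus \eqref{eq:e} gives $e=2H(1+O(\eta))$ and $\partial e=2\,\partial H+O(\eta)H$. Hence $\partial e/e\le\gamma+O(\eta)$.

For small $\eta$, the function $c(\beta)=\beta^\alpha(\alpha/e(\beta)-1)$ is therefore positive. It is also strictly increasing, because
\[
\partial\ln c=\alpha-\frac\alpha{\alpha-e}\,\frac{\partial e}e\ge\frac\alpha2-O(\eta).
\]
For a constant $c_0$ we have $\partial[(c_0+\beta^\alpha)V]=eV\,(c(\beta)-c_0)$. So every weight $b>0$ is globally optimal for a job with unit cost $c(b)$.

Say that a job has {\em type} $b$ if its unit cost is $c(b)$ and its value is $(c(b)+b^\alpha)V(b)$. Such a job is indifferent between balking and joining with weight $b$. Take one population whose types arrive at rates $\nu(db)$, and let all of them join. Take a second population indexed by $q\in(\delta,\eta)$, with arrival rate $dq$ and type $b_q$ defined by $V(b_q)=(1-q)^{-2}$, and let all of them balk. This is an equilibrium, with
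\[
\W=\R\le(1-\eta)^{-2}\int b^\alpha\,d\nu.
\]

{\em Step 5: tightness.} The planner can admit only the second population, with preemptive priority to smaller $q$. Index $q$ then has mean processing time $(1-q+\delta)^{-2}\le V(b_q)$. Hence $\W^{opt}\ge\int_\delta^\eta b_q^\alpha(1-q)^{-2}\,dq$. Substituting $n=q/(1-q)=\sqrt{V(b_q)}-1$ shows that, as $\delta\to0$, this integral increases to
\[
\int_0^\infty(\sqrt V-1)\,d(\beta^\alpha)\ \ge\ \int_0^\infty(1-g)\,d(\beta^\alpha)=\Gamma\int b^\alpha\,d\nu.
\]
Here we used $\sqrt V\ge1/g\ge2-g$. Thus $\liminf_{\delta\to0}\W^{opt}/\W\ge(1-\eta)^2\Gamma$. Letting $\eta\to0$ proves tightness for $\alpha<1$. For $\alpha\ge1$ the claim follows from $\Gamma=\infty$.

\subsection{Proof of Theorem~\ref{thm:cost}}

{\em Step 1: best responses.} Let $\alpha<1$ and $\kappa=(1+2\alpha)^2/(1-\alpha)$. Fix an equilibrium and a server with $\rho>0$. Set $V(0)=V(0+)$, and define
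\[
J(c)=\min_{\beta\ge0}\,(c+\beta^\alpha)V(\beta).
\]
We claim that any minimizer $\beta$, for any $c>0$, satisfies
\begin{equation}\label{eq:br}
V(\beta)\,\big[1-\nu((\beta,\infty))\big]^2\le\kappa,\qquad
1+\int_{[\beta,\infty)}V\,d\nu\le\sqrt{\kappa V(\beta)}.
\end{equation}
Both inequalities are immediate for $\beta=0$. For $\beta>0$ the first order condition is
\begin{equation}\label{eq:foc}
e(\beta)=\frac{\alpha\beta^\alpha}{c+\beta^\alpha}.
\end{equation}
So $e\le\alpha$, and \eqref{eq:e} gives $Vg^2\le1/(1-\alpha)$ and $f=Vg\le\sqrt{V/(1-\alpha)}$. Now $u\le1/2$ for $b\le\beta$, and $u\ge1/2$ for $b\ge\beta$. Using \eqref{eq:e} again,
\begin{align*}
1-\nu((\beta,\infty))-g&\le\int_{b\le\beta}u\,d\nu\le2\int u(1-u)\,d\nu\le2\alpha g,\\
1+\int_{[\beta,\infty)}V\,d\nu-f&\le\int_{b\ge\beta}(1-u)V\,d\nu\le2\int u(1-u)V\,d\nu\le2\alpha f.
\end{align*}
These bounds prove \eqref{eq:br}.

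{\em Step 2: sorting.} The function $J$ is concave, with $J(0+)=0$. Fix a point $c$ of differentiability that is not the cost of any class, and a minimizer $\beta$ for it. Then $t:=J'(c)=V(\beta)$. Let $Q$ and $N$ be the load and the mean number of jobs with unit cost above $c$. Adding the optimality inequalities for two different costs shows that these jobs use weights at least $\beta$, and that all other jobs use weights at most $\beta$. Hence
\begin{equation}\label{eq:four}
N\le tQ,\qquad t(1-Q)^2\le\kappa,\qquad 1+N\le\sqrt{\kappa t},\qquad N\le\frac{\kappa Q}{1-Q}.
\end{equation}
For the last inequality, order the load by decreasing weight. By \eqref{eq:br}, the job at position $q$ has $V\le\kappa(1-q)^{-2}$, and we integrate over $q\in(0,Q)$.

Put $\theta=\kappa/(2\kappa-1)\le1$. We claim that for every $Q^*\in[0,1)$,
\begin{equation}\label{eq:smooth}
\theta N+t(Q^*-Q)\le\frac{\kappa Q^*}{1-Q^*}.
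\end{equation}
If $t\le\kappa$, this follows from $N\le tQ$. That case also covers an unused server, where $t=1$ and $N=Q=0$. If $t>\kappa$, then \eqref{eq:four} gives
\[
N\le Q(N+\kappa)\le Q(\sqrt{\kappa t}+\kappa-1)\le Q\sqrt{\kappa t}/\theta,
\qquad Q\sqrt t\ge\sqrt t-\sqrt\kappa.
\]
Therefore $\theta N-tQ\le-(\sqrt t-\sqrt\kappa)^2$. On the other hand, the maximum of $tQ^*-\kappa Q^*/(1-Q^*)$ over $Q^*$ is $(\sqrt t-\sqrt\kappa)^2$. This proves \eqref{eq:smooth}.

{\em Step 3: the upper bound.} Let $F$ be the total fixed cost per unit time, and use stars for an arbitrary allocation. By Little's law and \eqref{eq:cons},
\[
\C=F+\sum_j\int_0^\infty N_j\,dc,\qquad
\C^*\ge F^*+\sum_j\int_0^\infty\frac{Q_j^*}{1-Q_j^*}\,dc.
\]
In equilibrium each user picks an option minimizing $d_r+\sum_{j\in r}J_j(c)/\mu_j$. Comparing with the allocation's options and summing over users gives
\[
F\le F^*+\sum_j\int_0^\infty J_j'\,(Q_j^*-Q_j)\,dc.
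\]
Adding $\theta\sum_j\int N_j\,dc$ and using \eqref{eq:smooth}, we get $\theta\C\le\kappa\C^*$. Finally, $\kappa/\theta=2\kappa-1=(1+\alpha)(1+8\alpha)/(1-\alpha)$.

{\em Step 4: the lower bound for $\alpha<1$.} Take one server with load $1-\epsilon$, no balking, and no fixed costs. Class 1 has load $\epsilon^{1/4}$ and cost $c_1=\epsilon^{-3/2}$. Class 2 has the remaining load and cost $1$. An equilibrium exists by Theorem~\ref{thm:exist}.

For $c<1$ we have $1+N=1/\epsilon$, so \eqref{eq:four} gives $J'(c)\ge1/(\kappa\epsilon^2)$. Thus $J(c_1)\ge1/(\kappa\epsilon^2)$. Suppose class 1 uses a weight $\beta$ with $V(\beta)\le1/(1-\alpha)$. Then $c_1+\beta^\alpha\ge(1-\alpha)/(\kappa\epsilon^2)$, so $e=\alpha-O(\sqrt\epsilon)$ by \eqref{eq:foc}, while $V\ge1/(1-e)$ by \eqref{eq:e}. Hence all class 1 jobs have $V\ge(1-o(1))/(1-\alpha)$, and
\[
\C\ge\frac{1-o(1)}{1-\alpha}\,\epsilon^{-5/4}.
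\]
Strict priority to class 1 costs at most $\epsilon^{-5/4}/(1-\epsilon^{1/4})+1/\epsilon$. Let $\epsilon\to0$.

{\em Step 5: the case $\alpha\ge1$.} Take one server, no balking, no fixed costs, and classes
\begin{equation}\label{eq:family}
\rho_k=2^{-k},\qquad c_k=2^{-\gamma(k-1)},\qquad k=1,\dots,K.
\end{equation}
The mean number of jobs is $2^K-1$. Strict priority leaves on average $2^{k-1}$ jobs of class $k$, so $\C^{opt}=\sum_k2^{(1-\gamma)(k-1)}$.

Set $\gamma=1$, so that $\C^{opt}=K$. Let $\beta$ be any equilibrium weight of class 1, and put $t=V(\beta)$. By \eqref{eq:foc} and \eqref{eq:e}, $\beta^\alpha/(1+\beta^\alpha)\le e\le1-1/t$, that is, $1+\beta^\alpha\le t$. A class $k$ job can choose $\beta$ at a total cost of at most $t^2$, so its mean processing time is at most $t^2/c_k$. Little's law gives $2^K-1\le Kt^2/2$. As this holds for every weight of class 1, we obtain $\C\ge\sqrt{(2^K-1)/(2K)}$. Thus $\C/\C^{opt}\to\infty$.

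\subsection{Proof of Theorem~\ref{thm:upfront}}

(i) Suppose a load $1-\epsilon$ uses weight $1$. Then \eqref{eq:fmi} gives $V(\beta)=1+A/(\beta+\epsilon)$, where $A=(1-\epsilon^2)/\epsilon$. Give these jobs unit cost $\alpha(1+\epsilon)^2/A$. Up to an additive constant, they minimize
\[
h(\beta)=\frac{\alpha(1+\epsilon)^2}{\beta+\epsilon}+\beta^\alpha.
\]
The sign of $h'$ is that of $\beta^{\alpha-1}(\beta+\epsilon)^2-(1+\epsilon)^2$. This expression is convex in $\ln\beta$ and crosses zero upward at $\beta=1$. Hence $\inf h=\min\{h(0+),h(1)\}$, which equals $h(1)$ for small $\epsilon$. Choose the value of these jobs so that their payoff is zero.

Add a class with rate $1/2$, unit cost $C=(A/2-\epsilon)^\alpha/3$, and value $3C$. Its jobs could profit only with $V(\beta)<3$, which requires a fee above $3C$. They therefore balk, and we have an equilibrium with $\W=1-\epsilon$. Serving the second class alone yields welfare $C/2$, which tends to infinity as $\epsilon\to0$.

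(ii) Fixed costs only reduce the ratio, so take them to be zero. In equilibrium, jobs with higher unit cost have weakly smaller mean processing time. The average of $V$ is $1/(1-\rho)$. Chebyshev's sum inequality then gives $\C\le\sum_k\rho_kc_k/(1-\rho)\le\C^{opt}/(1-\rho)$.

For the lower bound use \eqref{eq:family} with $\gamma=1+\alpha/2$, so that $\C^{opt}$ is bounded in $K$. Let $\beta$ be any equilibrium weight of class 1, and put $t=V(\beta)$. The first order condition gives $\alpha\beta^\alpha=et\le t$. A class $k$ job can choose the weight $\zeta\beta$, where $\zeta=c_k^{1/(1+\alpha)}\le1$. Since $\beta V(\beta)$ is increasing, $V(\zeta\beta)\le t/\zeta$. The job's equilibrium mean processing time is therefore at most
\[
\frac1{c_k}\left(\frac{c_kt}\zeta+\frac{\zeta^\alpha t}\alpha\right)=\left(1+\frac1\alpha\right)\frac t\zeta.
\]
By Little's law,
\[
2^K-1\le\left(1+\frac1\alpha\right)t\sum_{k\ge1}2^{-k}\,2^{\gamma(k-1)/(1+\alpha)}.
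\]
The series converges because $\gamma<1+\alpha$. So class 1 alone incurs a cost of at least a positive constant, depending only on $\alpha$, times $2^K=1/(1-\rho)$.

\subsection{Proof of Theorem~\ref{thm:bw}}

Fix an equilibrium. As before, we may assume $\R\le\W<\infty$. Let $\R_j=\bE\sum_{i\text{ on }j}w_i$, where the sum is over the jobs using link $j$ in steady state. Then $\sum_j\R_j\le L\R$. Define
\[
k(z)=\min\{1,z,(2Lz)^{1/\alpha}\},\qquad \tilde k(z)=\min\{L,z,(2Lz)^{1/\alpha}\},
\]
and $G_j(p)=\bE\sum_{i\text{ on }j}\tilde k(w_i/p)$. Splitting the integral at $z=(2L)^{-1/(1-\alpha)}$ and $z=L$ gives
\begin{equation}\label{eq:G}
\int_0^\infty G_j\,dp=\R_j\int_0^\infty\frac{\tilde k(z)}{z^2}\,dz
=\R_j\left(\frac{1+\ln(2L)}{1-\alpha}+\ln L\right)\le\frac{2\ln(3L)}{1-\alpha}\,\R_j.
\end{equation}

{\em Step 1: a tagged job.} Consider a job with route $r$, mean size $x\ge1$, payment rate $p$, and current service rate $y$. The optimality conditions for the $\alpha$-fair allocation provide link prices $\pi_j\ge0$, positive only on saturated links, such that $w_iy_i^{-\alpha}$ is the sum of the prices on the route of job $i$. In particular, $P:=\sum_{j\in r}\pi_j=py^{-\alpha}$.

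Let $r'$ consist of the links of $r$ with $\pi_j\ge P/(2L)$. These links are saturated and carry at least half of $P$. Summing over jobs $i$ other than the tagged one, we get
\[
1-y\le2\sum_{j\in r'}\ \sum_{i\text{ on }j}\frac{\pi_j}P\,y_i.
\]
In each term, with $z=w_i/p$, we have $1/(2L)\le\pi_j/P\le\min\{1,z(y/y_i)^\alpha\}$. Since $y^\alpha y_i^{1-\alpha}\le\alpha y+(1-\alpha)y_i$, it follows that
\[
\frac{\pi_j}P\,y_i\le\min\big\{y_i,\ z(\alpha y+(1-\alpha)y_i),\ (2Lz)^{1/\alpha}y\big\}.
\]
When the two jobs first meet, both residual sizes have conditional mean at most $D$, by \eqref{eq:mrl}. The integral of this minimum over their common stay thus has conditional mean at most $Dk(z)$.

Let $T$ be the tagged job's processing time, and put
\[
\delta=2D\sum_{j\in r}\bE\sum_{i\text{ on }j}k(w_i/p).
\]
Integrate the bound on $1-y$ up to time $T\wedge n$, enlarging $r'$ to $r$. The jobs found on arrival contribute at most $\delta$ in expectation. Every kind has mean processing time at least $1$ at every weight. By Little's law, its arrival rate is therefore at most its mean number in the system, so later arrivals contribute at most $\delta\,\bE[T\wedge n]$. Hence $\bE[T\wedge n]\le x+\delta+\delta\,\bE[T\wedge n]$. If $\delta<1$, letting $n\to\infty$ gives
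\begin{equation}\label{eq:tag}
\bE[T]\le x\,\frac{1+\delta}{1-\delta}.
\end{equation}

{\em Step 2: buying a given delay.} Let $0<s\le1/2$. For each $j\in r$ choose $p_j>0$ with $10D\,G_j(p_j)\le s$, and pay $p=\sum_{j\in r}p_j$. Put $\theta_j=\max\{p_j/p,1/L\}$. Then $\sum_{j\in r}\theta_j\le2$ and $k(w/p)\le\theta_j\tilde k(w/p_j)$. So $\delta\le2s/5$, and \eqref{eq:tag} gives $\bE[T]\le(1+s)x$. The infimal payment per unit of load for this delay is therefore at most $\frac32\sum_{j\in r}\psi_j(s)$, where $\psi_j(s)$ is the length of the interval $\{p>0:10D\,G_j(p)>s\}$.

{\em Step 3: a constraint on allocations.} Fix an allocation and a link $j$. Let $\ell_j$ measure the load of the user--kind pairs that use the link. Let $\tau\ge1$ be the ratio of a pair's mean processing time to its mean size.

Take a set $A$ of pairs with load $q$. Let $R_i$ denote the residual sizes of its jobs, and let $m$ be its arrival rate times half the second moment of its job size. Since mean sizes are at least $1$, we have $m\ge q/2$. The workload of these jobs dominates that of an M/G/1 queue with the same input, so the Pollaczek--Khinchine formula gives $\bE\sum R_i\ge m/(1-q)$. Also $\bE\sum y_iR_i=m$, because a job of size $S$ contributes $S^2/2$ to the time integral of this sum. By Little's law and \eqref{eq:mrl},
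\[
D\int_A(\tau-1)\,d\ell_j=D\,\bE\sum(1-y_i)\ge\bE\sum(1-y_i)R_i\ge\frac{mq}{1-q}\ge\frac{q^2}2.
\]
Taking $A=\{\tau-1\le a\}$ gives $q\le2Da$. Put $s=\min\{\tau-1,1/2\}$. Since $D\ge1$ and the total load is at most one, $\ell_j\{s\le a\}\le2Da$ for all $a\ge0$. In particular $s>0$ almost everywhere, and
\[
\int\psi_j(s)\,d\ell_j=\int_0^\infty\ell_j\{s<10D\,G_j(p)\}\,dp\le20D^2\int_0^\infty G_j\,dp.
\]

By Step 2 and \eqref{eq:G}, the users, each deviating alone, can match their allocated rates and delays at a total price of at most $60D^2L\ln(3L)\,\R/(1-\alpha)$. Step 3 of the proof of Theorem~\ref{thm:main} now gives the guarantee.

{\em Step 4: the example.} Take $L$ links and one class whose jobs use all of them. Give it exponential sizes of mean $1$, unit cost $1$, value $2$, and potential arrival rate $1$. The network acts as one DPS queue, so an equilibrium exists by Theorem~\ref{thm:exist}. Some jobs balk, by stability, so payoffs are zero. Some jobs join, since joining an empty system is profitable. Thus $\W=\R>0$.

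For each link, add a copy of the class whose jobs use only that link. A lone job of a new class would face the same DPS queue as an original job, because the capacity constraint of its link implies all the others. It is therefore still an equilibrium for all new jobs to balk. The planner can instead admit only the $L$ copies, each at the original equilibrium rate and weights, and obtain welfare $L\W$.

\end{document}
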